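\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Optimal prediction in the linearly transformed spiked model without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the prediction of low-rank signals $X_i$ from data $Y_i=A_iX_i+\ep_i$ with known transforms $A_i$, in high dimension and high noise. When the matrices $A_i^\top A_i$ commute, Dobriban, Leeb and Singer found the spectrum of the backprojected data and the best singular value shrinker. They left the general case open. We find the outlying singular values and their singular vectors for arbitrary bounded transforms.

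We then determine the smallest mean squared error that \emph{any} predictor can achieve in the Gaussian model, for every fixed rank. We attain this error with spectral methods that know neither the rank nor the signal strengths, and that need only $4+\phi$ moments. For predicting $A_iX_i$, the transforms need only be bounded. For predicting $X_i$, we also use a connectivity condition, without which the statement is false.
\end{abstract}

\section{Introduction}

In the \emph{linearly transformed spiked model} of \citet{DLS}, henceforth DLS, we are given vectors $Y_i\in\R^{m_i}$ and matrices $A_i\in\R^{m_i\times p}$ related by
\[
Y_i=A_iX_i+\ep_i,\qquad X_i=\sum_{k=1}^r\ell_k^{1/2}z_{ik}u_k,\qquad i=1,\dots,n.
\]
The signals $X_i$ are hidden. The task is to predict them when $n$ and $p$ are comparably large and each observation is dominated by noise.

The main theorem of DLS (Thm.\ 3.1 in arXiv:1709.03393) gives the limiting singular values and vectors of the backprojected data $A_i^\top Y_i$. From it they derive the empirical best linear predictor (EBLP), which is optimal among singular value shrinkers. Two questions remain. First, the theorem requires the matrices $D_i=A_i^\top A_i$ to commute, and DLS pose the removal of this condition as an open problem. Second, even for commuting transforms, the best shrinker need not be the best predictor. This paper answers both questions.

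\subsection{Motivation}

\subsubsection{Transforms that do not commute}
Commutativity holds for convolutions and for missing coordinates. It fails when each sample is projected onto its own subspace, as in compressive measurement. It also fails when the samples have unrelated noise covariances $\Sigma_i$, which after whitening is the case $A_i=\Sigma_i^{-1/2}$.

\subsubsection{Heterogeneous noise}
For $A_i=I$ the minimum mean squared error (MMSE) is known \citep{Miolane}. Whitening and weighting were analyzed by \citet{LR}, \citet{Leeb} and \citet{Hong}. \citet{BR} found the MMSE at rank one when the noise level is constant on finitely many blocks, and showed that weighted PCA is optimal when it varies only across samples. See \citet{GKKZ} for related variance profiles.

The closest work is \citet{ZM}. In our notation they treat rank one and $A_i=w_i\Sigma^{-1/2}$, with known signal strength. They find the MMSE of the whitened signal and introduce a spectral estimator. Its analysis assumes a spectral gap, which they conjecture always holds above the threshold, and it is shown to be Bayes-optimal for one factor when the noise on that side is white. All the models in this paragraph are commutative.

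\subsubsection{The Bethe Hessian}
Our central matrix is a version of the Bethe Hessian of \citet{SKZ}. For $A_i=w_i\Sigma^{-1/2}$ it is equivalent to the matrix of \citet{ZM}. Estimating the signal strength from a zero crossing of such a matrix is an idea of \citet{DCT}. Related matrices reach the recovery threshold in block models \citep{MKK,BCSH} and in multi-view models \citep{DHL,YSL}. Our concern is the exact error, for transforms with no such structure.

\subsection{Our contributions}

\begin{enumerate}
\item We extend the spectral theorem of DLS to arbitrary bounded transforms and arbitrary signal directions (Thm.\ \ref{spec}). This uses the matrix concentration theory of \citet{BBH}, \citet{BCSH} and \citet{BH}.
\item We bound the error of every predictor from below (Thm.\ \ref{lower}). The proof is an integration by parts in the posterior.
\item We attain the bound, for any fixed rank and unknown signal strengths (Thm.\ \ref{upper}). Along the way we establish the spectral gap assumed by \citet{ZM} (Lemma \ref{gap}).
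\item We show that nontrivial prediction is possible precisely above the threshold
\begin{equation}\label{thr}
\ell_*=\sqrt{p/\|\Psi\|},\qquad\text{where }\Psi_{ij}=p^{-1}\tr(D_iD_j),\quad 1\le i,j\le n
\end{equation}
(Cor.\ \ref{threshold}). In missing data problems with uneven sampling, this lies below the threshold of the whitened EBLP (Sec.\ \ref{examples}).
\end{enumerate}

\section{Spectral prediction}

\subsection{The method}\label{method}

Let $X$ and $B$ be the $n\times p$ matrices with rows $X_i^\top$ and $(A_i^\top Y_i)^\top$, and let $d_i=\tr D_i/p$. We split vectors of $\R^{p+n}$ as $v=(v',v'')$. For $\ell>0$ define
\[
\Lambda_\ell=\ell^{-1/2}I+\ell^{1/2}\diag\Big(\frac1p\sum_iD_i,\;d_1,\dots,d_n\Big),\qquad
L_\ell=\Lambda_\ell-\frac1{\sqrt p}\begin{pmatrix}0&B^\top\\B&0\end{pmatrix}.
\]
We also need the equations
\begin{equation}\label{fp}
Q=\Gamma(I+\Gamma)^{-1},\quad \Gamma=\frac\ell p\sum_iq_iD_i,\qquad
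q_i=\frac{s_i}{1+s_i},\quad s_i=\frac\ell p\tr(D_iQ).
\end{equation}
Iterating them from $Q=I$, $q_i=1$ gives a decreasing sequence whose limit is the largest solution. We write this solution as $\bQ_\ell=\diag(Q,q_1,\dots,q_n)$. In commutative models, \eqref{fp} is the familiar state evolution equation for a Gaussian prior.

\begin{enumerate}
\item \emph{Input}: the pairs $(Y_i,A_i)$, and any integer $\rho\ge r$ such that all $\ell_k$ lie in $(1/\rho,\rho)$. Set $\hat X=0$.
\item Repeat the following $\rho$ times.
\begin{enumerate}
\item Form $L_\ell$ from the residuals $A_i^\top(Y_i-A_i\hat X_i)$ in place of $A_i^\top Y_i$.
\item Let $\hat\ell$ be the largest $\ell\in[1/\rho,\rho]$ with $\lambda_{\min}(L_\ell)\le0$, and stop if there is none. Let $v$ be a unit eigenvector for $\lambda_{\min}(L_{\hat\ell})$.
\item Add $(\hat\ell/p)^{1/2}\,(\tr\bQ_{\hat\ell})\,v''v'^\top$ to $\hat X$.
\end{enumerate}
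\item \emph{Output}: the rows $\hat X_i$ of $\hat X$.
\end{enumerate}

Step 2(b) is a singular value problem. Multiply $B/\sqrt p$ on each side by the inverse square root of the corresponding block of $\Lambda_\ell$. Then $\lambda_{\min}(L_\ell)\le0$ exactly when the resulting matrix has norm at least one.

\subsection{Motivation: the gradient of the posterior}

Collect the unknowns of the $k$-th spike in the vector
\[
x_k=(\sqrt p\,u_k,\;z_{1k},\dots,z_{nk})\in\R^{p+n}.
\]
In the Gaussian model, the gradient of the negative log-posterior in $x_k$ is $\ell_k^{1/2}L_{\ell_k}x_k$, up to an error of bounded size. So the posterior is approximately Gaussian, with precision $\ell_k^{1/2}L_{\ell_k}$, except along the approximate null space of that matrix. All usable information about $x_k$ should therefore lie in this null space. Sec.\ \ref{pf-lower} makes this precise.

\section{The spectrum of the backprojected data}

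We work under the following conditions, with fixed $C,\phi>0$.
\begin{enumerate}
\item {\bf Transforms}. We have $p/n\to\gamma\in(0,\infty)$. The $A_i$ are deterministic, with $m_i\le Cp$ and $\|A_i\|\le C$.
\item {\bf Moments}. The $z_{ik}$ and the entries of the $\ep_i$ are independent, with mean zero, variance one, and absolute moments of order $4+\phi$ at most $C$.
\item {\bf Spikes}. The rank $r$ and the strengths $\ell_1\ge\dots\ge\ell_r>0$ are fixed.
\end{enumerate}
Random transforms that are independent of the signal and noise are covered by conditioning. In this section the $u_k$ are arbitrary deterministic unit vectors, and $\Sigma_X=\sum_k\ell_ku_ku_k^\top$.

To allow any normalization and colored noise, let $\tilde B$ be the $n\times p$ matrix with rows
\[
\tilde B_i=T_iX_i+V_i\ep_i,
\]
where $T_i,V_i$ are deterministic matrices of norm at most $C$. For instance, the normalized backprojection of DLS has $T_i=M^{-1}D_i$ and $V_i=M^{-1}A_i^\top\Sigma_\ep^{1/2}$, where $M$ is the mean of the $D_i$ and $\Sigma_\ep$ is the noise covariance. Put $\Sigma_i=V_iV_i^\top$ and consider
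\begin{equation}\label{mde}
G=\Big(tI-\frac1n\sum_ig_i\Sigma_i\Big)^{-1},\qquad g_i=\Big(t-\frac1n\tr\Sigma_iG\Big)^{-1}.
\end{equation}
These equations are known to describe the bulk of the spectrum \citep{WCDS}. Let $b$ be the infimum of the $t>0$ for which they have a solution with $G\succ0$, $g_i>0$. For $t>b$ take the smallest such solution, and let $\kappa_1(t)\ge\kappa_2(t)\ge\cdots$ be the eigenvalues of
\[
K(t)=G^{1/2}\Big(\frac1n\sum_ig_iT_i\Sigma_XT_i^\top\Big)G^{1/2}.
\]
Set $t_k=\sup\{t>b:\kappa_k(t)\ge1\}$, or $t_k=b$ if this set is empty. All these quantities depend on $n$ and need not converge.

\begin{theorem}[Spectrum for arbitrary transforms]\label{spec}
Assume Conditions 1--3. Let $\sigma_k,\hat u_k,\hat Z_k$ be the singular values and the right and left singular vectors of $\tilde B/\sqrt n$. Fix $k\ge1$ and $c>0$. The following hold in probability.
\begin{enumerate}
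\item[(i)] $p^{-1}\tr\big[t(t^2I-\tilde B^\top\tilde B/n)^{-1}-G(t)\big]\to0$ for bounded $t\ge t_1+c$.
\item[(ii)] $\max\{\sigma_k,b\}-t_k\to0$.
\item[(iii)] Suppose $t_k$ is at distance at least $c$ from every other $t_j$. Let $\xi$ be a unit vector with $K(t_k)\xi=\xi$, let $y=G(t_k)^{1/2}\xi$, and let $Z_j=n^{-1/2}(z_{1j},\dots,z_{nj})^\top$. Then, for any deterministic unit vector $a$,
\[
(a^\top\hat u_k)^2-\frac{2(a^\top y)^2}{|\kappa_k'(t_k)|}\to0,\qquad
(Z_j^\top\hat Z_k)^2-\frac{2\ell_j}{|\kappa_k'(t_k)|}\Big(\frac1n\sum_ig_i(t_k)\,y^\top T_iu_j\Big)^2\to0.
\]
\end{enumerate}
\end{theorem}

The proof is in Sec.\ \ref{pf-spec}. Compared with DLS, we do not need commutativity, independent coordinates of the backprojected noise, or delocalized or generic $u_k$. We also use $4+\phi$ noise moments instead of $6+\phi$. On the other hand, our transforms are bounded and our limits hold in probability rather than almost surely.

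Suppose that $n^{-1}\sum_iT_i\Sigma_XT_i^\top\approx\Sigma_X$, that the $g_i$ are nearly equal, and that the $u_k$ are generic. Then $\kappa_k(t)$ reduces to $\ell_kD(t^2)$, where $D$ is the D-transform, and we recover the formulas of DLS. In general $K(t)$ can have rank larger than $r$, so one spike can create several outliers.

\section{Optimal prediction}

From now on we add a random version of the generic signal condition of DLS.
\begin{enumerate}
\item[4.] {\bf Random directions}. The entries of the vectors $\sqrt p\,u_k$ are further independent variables as in Condition 2.
\end{enumerate}
The \emph{Gaussian model} is the case where all variables in Conditions 2 and 4 are normal. We consider the losses $\|\hat X-X\|_F^2$ and $\|\hat X-X\|_A^2=\sum_i|A_i(\hat X_i-X_i)|^2$. Let $Q_k,q_{ki},s_{ki}$ be the largest solution of \eqref{fp} at $\ell=\ell_k$, and define
\[
\cR=\sum_{k=1}^r\ell_k\Big(1-\frac{\tr Q_k}p\cdot\frac1n\sum_iq_{ki}\Big),\qquad
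\cR_A=\frac1n\sum_{k=1}^r\sum_{i=1}^n(\ell_kd_i-q_{ki}s_{ki}).
\]

\subsection{The lower bound}

\begin{theorem}[No predictor does better]\label{lower}
In the Gaussian model, under Conditions 1--4, every predictor $\hat X$, even one that knows $r$ and the $\ell_k$, satisfies
\[
n^{-1}\E\|\hat X-X\|_F^2\ge\cR-o(1),\qquad n^{-1}\E\|\hat X-X\|_A^2\ge\cR_A-o(1).
\]
\end{theorem}

\subsection{Attaining the bound}\label{program}

We call the transforms \emph{connected} if, for some fixed $m\ge1$ and $c>0$, every entry of $(\Psi/n)^m$ is at least $c/n$. It suffices that $\tr(D_iD_j)\ge cp$ for all $i,j$.

For transforms that are not connected we use a second predictor. Like the spectral denoisers of \citet{Leeb}, it fits a matrix of coefficients to a set of empirical singular vectors. Fix a tolerance $\epsilon>0$, and let $\Pi_\ell$ be the spectral projection of $L_\ell$ for the interval $[-\epsilon,\epsilon]$. With $\Gamma$ and $s_i$ from \eqref{fp}, put
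\[
\Theta_\ell=2\ell^{-1/2}\big(I+\diag(\Gamma,s_1,\dots,s_n)\big)-\Lambda_\ell.
\]
Let $\ell$ range over the grid $\epsilon^2\mathbb Z\cap[1/\rho,\rho]$. The predictor $\hat X$ solves the convex program
\begin{equation}\label{prog}
\min\ \|\hat X\|_A^2-\sum_\ell\tr(P_\ell\Theta_\ell),\qquad \hat X=p^{-1/2}\sum_\ell(P_\ell)_{21},
\end{equation}
over matrices $P_\ell=\Pi_\ell P_\ell\Pi_\ell\succeq0$ with $\sum_\ell\tr P_\ell\le2\rho^{3/2}(p+n)$. Here $P_{21}$ denotes the lower left $n\times p$ block of $P$.

\begin{theorem}[The bound is attained]\label{upper}
Assume Conditions 1--4.
\begin{enumerate}
\item[(i)] If $\epsilon\to0$ slowly enough, then the predictor \eqref{prog} satisfies
\[
n^{-1}\E\|\hat X-X\|_A^2\le\cR_A+o(1).
\]
\item[(ii)] If the transforms are connected, then the predictor of Sec.\ \ref{method} satisfies
\[
n^{-1}\E\|\hat X-X\|_F^2=\cR+o(1),\qquad n^{-1}\E\|\hat X-X\|_A^2=\cR_A+o(1).
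\]
Moreover, if $\liminf(\ell_k-\ell_*)>0$, the value $\hat\ell$ found in round $k$ converges to $\ell_k$ in probability.
\end{enumerate}
\end{theorem}

Thus $\cR_A$, and for connected transforms also $\cR$, is the asymptotic MMSE of the Gaussian model. It is also the minimax risk over the distributions allowed by Conditions 2 and 4, provided $C$ is large enough to admit the normal law. The spikes may be equal or exactly critical. The proof of (i) is uniform over the models allowed by $\gamma,C,\phi,\rho$, so the choice of $\epsilon$ does not depend on unknown parameters.

\begin{cor}[The threshold]\label{threshold}
Consider the Gaussian model, with transforms that need not be connected, and either loss divided by $n$. If $\ell_1\le\ell_*$, no predictor improves on the risk of $\hat X=0$ by more than $o(1)$. If $\liminf(\ell_1-\ell_*)>0$, some predictor improves on it by a positive constant.
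\end{cor}

\section{Missing data and other examples}\label{examples}

\begin{enumerate}
\item {\bf No transform}. For $A_i=I$ and $\ell>\sqrt\gamma$, the quantities $\tr Q/p$ and $q_i$ converge to the classical squared cosines $c^2$ and $\tilde c^2$. So $\cR$ converges to the error $\sum_k\ell_k(1-c_k^2\tilde c_k^2)$ of optimal shrinkage.
\item {\bf Uneven sampling}. Let coordinate $j$ of each sample be observed independently with probability $\delta_j\ge c$. The transforms are connected with probability tending to one, and $\ell_*\approx\sqrt\gamma\,(p^{-1}\sum_j\delta_j^2)^{-1/2}$. The whitened EBLP needs $\ell>\sqrt\gamma\,(p^{-1}\sum_j\delta_j)^{-1}$. This is larger unless the sampling is asymptotically uniform.
\item {\bf Random projections}. If the $D_i$ project onto independent uniformly random subspaces of dimension $\alpha p$, then $\Psi_{ij}\approx\alpha^2$ for $i\ne j$, and $\ell_*\approx\sqrt\gamma/\alpha$.
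\item {\bf Disconnected transforms}. Let $r=1$. Suppose half of the samples reveal only the first $p/2$ coordinates, and the others only the remaining ones. Changing the signs of the second half of $u_1$ and of the second half of the $z_{i1}$ does not change the data. So in the Gaussian model the unobserved half of $X_i$ has posterior mean zero, and the risk is at least $\ell_1/2$. But $\cR/\ell_1\to0$ as $\ell_1\to\infty$. Hence connectivity cannot be dropped from Thm.\ \ref{upper}(ii).
\end{enumerate}

\section{Conclusion}

We have described the spectrum of the backprojected data without commutativity, found the optimal prediction error, and attained it with spectral methods. Our predictors require the noise covariance to be known, since we take the noise to be white after absorbing its covariance into $A_i$. We do not treat growing rank or unbounded transforms. The lower bound concerns Gaussian signals and noise, and a known sparse prior or a known non-Gaussian noise law may allow a smaller error.

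\section{Proofs}

We write $c,C$ for positive constants, w.h.p.\ for ``with probability tending to one'', and $\|\cdot\|_*$ for the nuclear norm. The \emph{dilation} of an $n\times p$ matrix $N$ is $\left(\begin{smallmatrix}0&N^\top\\N&0\end{smallmatrix}\right)$. A symmetric matrix is of \emph{block type} if it has the form $\diag(E_1,e_1,\dots,e_n)$ with $E_1$ of size $p\times p$.

\subsection{The resolvent of the noise}

Let $W=\sum_\alpha\xi_\alpha M_\alpha$. Here the $\xi_\alpha$ are the $O(n^2)$ noise entries, and the $M_\alpha$ are deterministic symmetric matrices of size $O(n)$ with
\[
\Big\|\sum_\alpha M_\alpha^2\Big\|\le C,\qquad\Big\|\sum_\alpha a_\alpha M_\alpha\Big\|_F^2\le\frac Cn\sum_\alpha a_\alpha^2\quad\text{for all }(a_\alpha).
\]
These bounds hold for the dilation of the matrix with rows $n^{-1/2}V_i\ep_i$, and they pass from $W$ to $I_3\otimes W$. The map $\Phi[Z]=\E\,WZW$ preserves the semidefinite order and is self-adjoint for the trace inner product. Since $\sum_\alpha(a^\top M_\alpha a')^2\le C/n$ for unit vectors $a,a'$,
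\begin{equation}\label{nuc}
\|\Phi[Z]\|\le C\|Z\|_*/n.
\end{equation}
For symmetric $\Lambda$, define
\[
\mu(\Lambda)=\sup_{Z\succ0}\lambda_{\min}\big(\Lambda-Z^{-1}-\Phi[Z]\big).
\]
Call $Z\succ0$ a \emph{supersolution} for $\Lambda$ if $Z^{-1}+\Phi[Z]\preceq\Lambda$. If one exists, the iteration $\bG\leftarrow(\Lambda-\Phi[\bG])^{-1}$, started at zero, increases and stays below every supersolution. Its limit $\bG(\Lambda)$ solves $\bG^{-1}+\Phi[\bG]=\Lambda$ and is the smallest supersolution. It decreases in $\Lambda$, and $\mu(\Lambda)I\preceq\bG(\Lambda)^{-1}\preceq\Lambda$.

\begin{lem}\label{edge}
For any deterministic family of $n^{O(1)}$ symmetric matrices $\Lambda$, we have $\max_\Lambda|\lambda_{\min}(\Lambda-W)-\mu(\Lambda)|\to0$ in probability.
\end{lem}

\begin{proof}
We combine two known results. Let $\sigma^2=\|\E W^2\|\le C$, and let $v^2\le C/n$ be the norm of the covariance matrix of the entries of $W$.

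For Gaussian $\xi_\alpha$, Cor.\ 2.3 of \citet{BCSH} and the formula of \citet{Lehner} give
\[
|\lambda_{\min}(\Lambda-W)-\mu(\Lambda)|\le C(\sigma v)^{1/2}\log^{3/4}n+Cv\sqrt s
\]
outside an event of probability $e^{-s}$. (Real $Z$ suffice in Lehner's formula, by convexity.) If instead $\|\xi_\alpha M_\alpha\|\le\tau$ for all $\alpha$, then Thm.\ 2.6 of \citet{BH} bounds the Hausdorff distance between the spectra of $\Lambda-W$ and of its Gaussian counterpart by $C(v\sqrt s+\tau^{1/3}\sigma^{2/3}s^{2/3}+\tau s)$, outside an event of probability $Cne^{-s}$.

Choose $\delta>0$ with $(4+\phi)(1/2-\delta)>2$, and truncate the $\xi_\alpha$ at $n^{1/2-\delta}$. W.h.p.\ no entry changes. The means and variances change by $o(1/n)$, so standardizing again moves $W$ by $o_P(1)$ in Frobenius norm. Now take $\tau=Cn^{-\delta}$ and $s=\log^2n$, and use a union bound.
\end{proof}

\begin{lem}\label{iso}
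Let $\Lambda$ be deterministic with $\|\Lambda\|\le C$ and $\mu(\Lambda)\ge c$. Put $R=(\Lambda-W)^{-1}$ and $\bG=\bG(\Lambda)$. Then w.h.p.\ $R\succ0$, $\|R\|\le2/c$ and $\|R^{-1}\|=O(1)$. Moreover:
\begin{enumerate}
\item[(i)] $a^\top(R-\bG)a'=o_P(1)$ uniformly over any $n^{O(1)}$ deterministic pairs of unit vectors. Hence $\tr E(R-\bG)=o_P(n)$ uniformly over any $n^{O(1)}$ deterministic bounded matrices $E$.
\item[(ii)] Let $S$ be symmetric with $\|S\|_F=O_P(1)$, and let $|a|=O_P(1)$, with $(S,a)$ independent of $W$. Then $\|S(R-\bG)S\|$ and $|S(R-\bG)a|$ are $o_P(1)$. The ordered eigenvalues of $R^{1/2}SR^{1/2}$ and $\bG^{1/2}S\bG^{1/2}$ differ by $o_P(1)$. If $\|(\bG^{-1}-S)^{-1}\|=O_P(1)$, then $a^\top[(R^{-1}-S)^{-1}-(\bG^{-1}-S)^{-1}]a=o_P(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $R$ follow from Lemma \ref{edge}. For (i), polarization lets us take $a'=a$. Put $g=a^\top\bG a$.

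Fix $\tau\in(0,1)$ and let $\theta=(1-\tau)/g$. The matrix $Z=(\bG^{-1}-\theta aa^\top)^{-1}\succ0$ is a bounded rank one perturbation of $\bG$. By \eqref{nuc}, $\mu(\Lambda-\theta aa^\top)\ge-O(1/n)$. Lemma \ref{edge} gives $R^{-1}-\theta aa^\top\succeq-o_P(1)$, and so $\theta\,a^\top Ra\le1+o_P(1)$.

Now let $\theta=1/g$. If $\mu(\Lambda-\theta aa^\top)>0$, some $Z\succ0$ has $Z^{-1}+\Phi[Z]\prec\Lambda-\theta aa^\top$. Then $Z\succeq\bG$, so $\theta aa^\top\prec\Lambda-\Phi[\bG]=\bG^{-1}$, which contradicts $\theta g=1$. Hence $\lambda_{\min}(R^{-1}-\theta aa^\top)\le o_P(1)$, and $\theta\,a^\top Ra\ge1-o_P(1)$. This proves the first claim. The second follows from the singular value decomposition of $E$.

For (ii), write $S=UJU$ with $U=|S|^{1/2}$ and $J$ a symmetric orthogonal matrix. The matrix $U$ is within $\sqrt\delta$ of a matrix of rank at most $\|S\|_F^2/\delta^2$. So (i), applied conditionally on $(S,a)$, shows that $U(R-\bG)U$ and $U(R-\bG)a$ tend to zero. The matrix $R^{1/2}SR^{1/2}$ is orthogonally conjugate to $(URU)^{1/2}J(URU)^{1/2}$, and likewise for $\bG$. This gives the claim on eigenvalues. The last claim follows from the identities
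\begin{align*}
(R^{-1}-S)^{-1}&=R+RU(J-URU)^{-1}UR,\\
(J-U\bG U)^{-1}&=J+JU(\bG^{-1}-S)^{-1}UJ.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Thm.\ \ref{spec}}\label{pf-spec}

We follow the perturbation approach of \citet{BGN}. Let $N$ have rows $n^{-1/2}T_iX_i$, let $S$ be its dilation, and let $W+S$ be the dilation of $\tilde B/\sqrt n$. The map $\Phi$ preserves block type, and $\bG(t):=\bG(tI)=\diag(G,g_1,\dots,g_n)$ is the smallest positive solution of \eqref{mde}. Also $\mu(tI)=t-b$, so $\|\bG(t)\|\le1/(t-b)$, and the $t_k$ are bounded.

We need two properties of $\bG(t)$. First, $t\bG(t)$ is the limit of the iteration $Z\leftarrow(I-t^{-2}\Phi[Z])^{-1}$, so it is nonincreasing in $t$. Hence
\begin{equation}\label{mono}
t^2\kappa_k(t)\text{ is nonincreasing.}
\end{equation}
Second, $\operatorname{Re}(Z^{-1})\preceq(\operatorname{Re}Z)^{-1}$ when $\operatorname{Re}Z\succ0$. By induction, for complex $t$ with $\operatorname{Re}t>b$, the iterates defining $\bG(t)$ have real part at most $\bG(\operatorname{Re}t)$ and norm at most $1/(\operatorname{Re}t-b)$. By Vitali's theorem and Cauchy's estimates, $\bG(t)$ and $K(t)$ have bounded derivatives of each order for bounded $t\ge b+c$.

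Take such a $t$. Let $R=(tI-W)^{-1}$, $g=\diag(g_i)$ and $\hat K=G^{1/2}N^\top gNG^{1/2}$. By independence of the rows, $\E\|\hat K-K\|_F^2=O(1/n)$. We have $\sigma_k>t$ if and only if the $k$-th largest eigenvalue of $R^{1/2}SR^{1/2}$ exceeds one. By Lemma \ref{iso}(ii), this eigenvalue is $\kappa_k(t)^{1/2}+o_P(1)$. Taking $t=t_k+\delta$, and $t=t_k-\delta$ when $t_k\ge b+2\delta$, and using \eqref{mono}, we obtain (ii). For $t\ge t_1+c$ it follows that $\|(R^{-1}-S)^{-1}-R\|_F=O_P(1)$, and then Lemma \ref{iso}(i) gives (i).

For (iii), note that $t_k\ge b+c$, because $t_j\ge b$ for all $j$. By \eqref{mono} and the separation of the $t_j$, the other eigenvalues of $K(t_k)$ are bounded away from $1$, and $\kappa_k'(t_k)\le-2/t_k$. So at $t=t_k+\delta$, for small fixed $\delta$,
\[
\delta\,(I-K(t))^{-1}=\xi\xi^\top/|\kappa_k'(t_k)|+O(\delta).
\]
By (ii), $\sigma_k$ is an isolated eigenvalue of $W+S$, with eigenvector $w=(\hat u_k,\hat Z_k)/\sqrt2$. Therefore
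\[
\delta\,(tI-W-S)^{-1}=ww^\top+O(\delta)+o_P(1).
\]
Evaluate this quadratic form at $(a,0)$ and at $(0,Z_j)$. By Lemma \ref{iso}(ii) we may replace the resolvent by $(\bG^{-1}-S)^{-1}$, whose diagonal blocks are
\[
G^{1/2}(I-\hat K)^{-1}G^{1/2},\qquad g+gNG^{1/2}(I-\hat K)^{-1}G^{1/2}N^\top g.
\]
Finally, $N^\top gZ_j=\ell_j^{1/2}n^{-1}\sum_ig_iT_iu_j+o_P(1)$. Letting $\delta\to0$ proves (iii). \qed

\subsection{The fixed point equations}

From here on, $W$ is the dilation of the matrix with rows $p^{-1/2}A_i^\top\ep_i$. On matrices of block type,
\[
\Phi[\diag(E_1,e_1,\dots,e_n)]=\diag\Big(\frac1p\sum_ie_iD_i,\ \frac1p\tr D_1E_1,\dots,\frac1p\tr D_nE_1\Big).
\]
On this space the largest eigenvalue of $\Phi$ is $1/\ell_*$, by \eqref{thr}. We have $\Lambda_\ell=\ell^{-1/2}I+\ell^{1/2}\Phi[I]$, so $\ell^{1/2}I$ is a supersolution for $\Lambda_\ell$, and $\mu(\Lambda_\ell+\eta I)\ge\eta$. For $\eta\in[0,1]$ put
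\[
\bG_{\ell,\eta}=\bG(\Lambda_\ell+\eta I),\qquad \bQ_{\ell,\eta}=I-\ell^{-1/2}\bG_{\ell,\eta}\succeq0,\qquad F_{\ell,\eta}=\eta I+\ell^{1/2}\Phi[\bQ_{\ell,\eta}].
\]
Dropping the subscripts, the equation for $\bG$ reads
\begin{equation}\label{GF}
\bG^{-1}=\ell^{-1/2}I+F,\qquad \bQ=\bG F.
\end{equation}
At $\eta=0$ this is \eqref{fp}, and the two iterations coincide. Thus $\bQ_{\ell,0}=\bQ_\ell$. We also have $\ell\Phi[\bQ_\ell]=\bQ_\ell(I-\bQ_\ell)^{-1}$ and $\Theta_\ell=\Lambda_\ell-2\Phi[\bG_{\ell,0}]$.

\begin{lem}\label{cont}
Uniformly for $\ell,\ell'$ in a compact subset of $(0,\infty)$:
\begin{enumerate}
\item[(i)] $\|\bQ_{\ell,\eta}-\bQ_\ell\|_*\le Cn\sqrt\eta$ and $|\tr\bQ_\ell-\tr\bQ_{\ell'}|\le Cn|\ell-\ell'|^{1/2}$.
\item[(ii)] $\bQ_\ell=0$ if $\ell\le\ell_*$, and $\sum_iq_i\ge c(\delta)n$ if $\ell\ge\ell_*+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta>0$ we have $\bQ\succ0$, and \eqref{GF} gives $\bG\Phi[\bQ]\bG\preceq(I-\bQ)\bQ\preceq\bQ$. So the order-preserving map $E\mapsto\bG\Phi[E]\bG$ has bounded powers. It is self-adjoint for the inner product $\tr(E\bG^{-1}E'\bG^{-1})$. Hence
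\begin{equation}\label{stab}
\tr(E\,\Phi[E])\le\tr(E\bG^{-1}E\bG^{-1})\qquad\text{for }E\text{ of block type.}
\end{equation}
As $\eta\downarrow0$, $\bG_{\ell,\eta}$ increases to a solution below $\bG_0:=\bG_{\ell,0}$, which must be $\bG_0$. So \eqref{stab} also holds for $\bG_0$.

Let $\Delta=\bG_0-\bG_{\ell,\eta}\succeq0$. Then
\[
\eta I+\Phi[\Delta]=\bG_{\ell,\eta}^{-1}-\bG_0^{-1}=\bG_0^{-1}\Delta\bG_0^{-1}+\bG_0^{-1}\Delta\bG_{\ell,\eta}^{-1}\Delta\bG_0^{-1}.
\]
Multiply by $\Delta$, take traces, and use \eqref{stab} and $\bG_{\ell,\eta}^{-1}\succeq\bG_0^{-1}$. We get
\[
\eta\tr\Delta\ge\tr(\bG_0^{-1/2}\Delta\bG_0^{-1/2})^3\ge c(\tr\Delta)^3/n^2,
\]
which is the first bound in (i). For the second, $\Lambda_{\ell'}\preceq\Lambda_\ell+\eta I$ with $\eta=C|\ell-\ell'|$, so $\bG_{\ell',0}\succeq\bG_{\ell,\eta}$. The same holds with $\ell$ and $\ell'$ exchanged.

For (ii), take $\eta=0$. We have
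\[
\tr\bQ^2(I-\bQ)^{-1}=\ell\tr(\bQ\,\Phi[\bQ])\le(\ell/\ell_*)\tr\bQ^2,
\]
which forces $\bQ=0$ if $\ell\le\ell_*$. In the other direction, \eqref{stab} and \eqref{nuc} give $1/\ell_*\le\|\bG_0^{-1}\|^2\le\ell^{-1}(1+C\tr\bQ/n)^2$. Since $\tr Q\le\tr\Gamma\le C\sum_iq_i$, the claim follows.
\end{proof}

\subsection{An oracle predictor}

For symmetric $P$, let $\cA[P]$ be the dilation of the matrix whose $i$-th row is $p^{-1}(P_{21})_{i\cdot}D_i$. Then $\|\cA[P]\|_F\le C\|P\|_F/n$. With $x_k$ as in Sec.\ 2.2,
\[
X=p^{-1/2}\sum_k\ell_k^{1/2}x_k''x_k'^\top,\qquad L_\ell=\Lambda_\ell-W-S,\qquad S=\sum_k\ell_k^{1/2}\cA[x_kx_k^\top].
\]
For bounded deterministic $E$ of block type, the vector $\cA[x_jx_j^\top]Ex_k$ has first block $p^{-1}\sum_ie_iz_{ij}z_{ik}D_ix_j'$ and remaining entries $p^{-1}z_{ij}\,x_j'^\top D_iE_1x_k'$. Computing variances gives
\begin{equation}\label{lin}
\E\big|SEx_k-\ell_k^{1/2}\Phi[E]x_k\big|^2=O(1).
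\end{equation}
Let $x$ be the vector obtained by stacking the $x_k$. For deterministic bounded $M$, Lemma B.26 of \citet{BS} gives $\E|x^\top Mx-\tr M|^{2+\phi/2}\le Cn^{1+\phi/4}$. Therefore
\begin{equation}\label{quad}
\max_M|x^\top Mx-\tr M|=o_P(n)
\end{equation}
over any $O(n)$ bounded matrices $M$ independent of $x$.

Define
\[
\hat x_k=\Pi_{\ell_k}x_k,\qquad y_k(\eta)=(\Lambda_{\ell_k}+\eta I-W)^{-1}F_{\ell_k,\eta}\,x_k,\qquad y_k=y_k(\epsilon^2).
\]

\begin{prop}\label{overlap}
Let $\epsilon\to0$ slowly enough. Uniformly over any $O(n)$ bounded deterministic matrices $E$ of block type, both $x_j^\top E\hat x_k$ and $\hat x_j^\top E\hat x_k$ equal $1_{j=k}\tr(E\bQ_{\ell_k})+o_P(n)$. Moreover, $|\hat x_k-y_k|$ and $|y_k-\Pi_\ell y_k|$ are $o_P(\sqrt n)$ for $|\ell-\ell_k|\le\epsilon^2$.
\end{prop}

\begin{proof}
Fix $\eta>0$ and $k$. Let $\bG,\bQ,F$ be taken at $(\ell_k,\eta)$, and write $R=(\Lambda_{\ell_k}+\eta I-W)^{-1}$ and $y=y_k(\eta)=RFx_k$. We claim that
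\begin{align}
x_j^\top Ey&=1_{j=k}\tr E\bQ+o_P(n),\qquad y_j(\eta)^\top Ey=o_P(n)\quad(j\ne k),\label{a}\\
y^\top Ey&\le\tr E\bQ+o_P(n)\quad\text{for }E\succeq0,\label{b}\\
(L_{\ell_k}+\eta I)y&=\eta x_k+o_P(\sqrt n).\label{c}
\end{align}
Equation \eqref{a} follows from \eqref{quad}, Lemma \ref{iso}(i) and $\bG F=\bQ$. By Lemma \ref{iso}(ii) and \eqref{lin},
\[
Sy=S\bQ x_k+o_P(\sqrt n)=(F-\eta I)x_k+o_P(\sqrt n).
\]
Since $(L_{\ell_k}+\eta I)y=Fx_k-Sy$, this gives \eqref{c}.

For \eqref{b}, let $Z=\bG+\tau\bQ=\bG(I+\tau F)$. By \eqref{GF},
\[
Z^{-1}+\Phi[Z]=\Lambda_{\ell_k}+\eta I-\tau F^2-\tau\eta\,\ell_k^{-1/2}I+O(\tau^2).
\]
So for small fixed $\tau$, Lemma \ref{iso} applies to $\Lambda'=\Lambda_{\ell_k}+\eta I-\tau F^2$, and $\bG(\Lambda')\preceq Z$. W.h.p.\ $(\Lambda'-W)^{-1}\succeq R+\tau RF^2R$. Taking traces against $E$ gives $\tr(ERF^2R)\le\tr E\bQ+o_P(n)$, and \eqref{quad} yields \eqref{b}.

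Now let $\epsilon\to0$ so slowly that \eqref{a}--\eqref{c} hold at $\eta=\epsilon^2$ and at $\eta=\epsilon^{1/2}$, with error $o_P(\epsilon^2\sqrt n)$ in \eqref{c}. By Lemma \ref{cont}(i), we may then replace $\bQ$ by $\bQ_{\ell_k}$.

At $\eta=\epsilon^2$, \eqref{b} and \eqref{c} give $|L_\ell y_k|=O_P(\epsilon^2\sqrt n)$ for $|\ell-\ell_k|\le\epsilon^2$. Hence $|y_k-\Pi_\ell y_k|=O_P(\epsilon\sqrt n)$, and by \eqref{a}, $\hat x_k^\top y_k=\tr\bQ_{\ell_k}+o_P(n)$. At $\eta=\epsilon^{1/2}$, multiplying \eqref{c} by $\Pi_{\ell_k}$ gives
\[
|\hat x_k|\le(1+\epsilon^{1/2})\,|y_k(\epsilon^{1/2})|+o_P(\sqrt n),
\]
so $|\hat x_k|^2\le\tr\bQ_{\ell_k}+o_P(n)$ by \eqref{b}. It follows that
\[
|\hat x_k-y_k|^2\le|y_k|^2-\tr\bQ_{\ell_k}+o_P(n).
\]
By \eqref{b}, the left side is $o_P(n)$, and \eqref{b} is an equality for $E=I$. Applying \eqref{b} to $CI\pm E$ shows that it is an equality for every $E$. We may now replace $y_k$ by $\hat x_k$ in \eqref{a} and \eqref{b}.
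\end{proof}

The \emph{oracle predictor} is $\tilde X=p^{-1/2}\sum_k\ell_k^{1/2}\hat x_k''\hat x_k'^\top$. We have
\[
\langle\tilde X,X\rangle_A=p^{-1}\sum_{j,k}(\ell_j\ell_k)^{1/2}\sum_ix''_{j,i}\,\hat x''_{k,i}\;x_j'^\top D_i\hat x_k'.
\]
Apply Prop.\ \ref{overlap} first to the matrices $\diag(D_i,0)$, and then to the sum over $i$. This gives $\sum_{k,i}q_{ki}s_{ki}+o_P(n)$, and $\|\tilde X\|_A^2$ has the same value. The Frobenius inner product is treated in the same way, with $I$ in place of $D_i$. Hence
\begin{equation}\label{oracle}
n^{-1}\|\tilde X-X\|_F^2=\cR+o_P(1),\qquad n^{-1}\|\tilde X-X\|_A^2=\cR_A+o_P(1).
\end{equation}
The normalized losses of $\tilde X$ and of our two predictors are at most $C(1+|x|^4/n^2)$, which is uniformly integrable. So estimates of these losses in probability also hold in mean.

\subsection{Proof of Thm.\ \ref{lower}}\label{pf-lower}

Let $\cF$ be the $\sigma$-field generated by the data together with $\hat x_1,\dots,\hat x_r$. The posterior density of $x$ is proportional to $e^{-\mathcal H}$, where
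\[
\mathcal H=\tfrac12\sum_k|x_k|^2+\tfrac12\sum_i|Y_i-A_iX_i|^2.
\]
Differentiating in $x_k$ gives
\[
\nabla_k\mathcal H=\ell_k^{1/2}L_{\ell_k}x_k+f_k,\qquad f_k=\ell_k^{1/2}Sx_k-\ell_k\Phi[I]x_k.
\]
By \eqref{lin}, $\E|f_k|^2=O(1)$. Since $f_k$ is a cubic polynomial in Gaussian variables, also $\E|f_k|^4=O(1)$.

The projection $\Pi=\Pi_{\ell_k}$ is a function of the data. Given $\cF$, the vector $x$ has density proportional to $e^{-\mathcal H}$ on an affine subspace, along which $x_k$ can move freely in the range of $I-\Pi$. Integration by parts gives $\E[(I-\Pi)\nabla_k\mathcal H\;x_k^\top\mid\cF]=I-\Pi$. With $C_k=\E[x_kx_k^\top\mid\cF]$, this reads
\[
\ell_k^{1/2}L_{\ell_k}(I-\Pi)C_k=(I-\Pi)\big(I-\E[f_kx_k^\top\mid\cF]\big).
\]
The right side has mean squared Frobenius norm $O(n)$. On the range of $I-\Pi$, the inverse of $L_{\ell_k}$ has norm at most $1/\epsilon$. Also $\Pi C_k\Pi=\hat x_k\hat x_k^\top$. Therefore, for $\epsilon\to0$ slowly,
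\begin{equation}\label{post}
\E\|C_k-\hat x_k\hat x_k^\top\|_F^2=O(n/\epsilon^2)=o(n^2).
\end{equation}
Thus $\E\|\E[X\mid\cF]-\tilde X\|_F^2=o(n)$. For either loss, $\E[X\mid\cF]$ has the smallest risk among all $\cF$-measurable predictors, and these include all functions of the data. The theorem follows from \eqref{oracle}. \qed

\subsection{Proof of Thm.\ \ref{upper}(i) and Cor.\ \ref{threshold}}

The key is that on the range of $\Pi_\ell$, the unknown matrix $S$ can be replaced by the known matrix $\Theta_\ell$. This holds whether or not $\ell$ is one of the spikes.

\begin{lem}\label{sure}
For fixed $\epsilon\in(0,1/4)$ and $\ell\in[1/\rho,\rho]$, w.h.p.\ $\|\Pi_\ell(S-\Theta_\ell)\Pi_\ell\|\le C\sqrt\epsilon$, where $C$ does not depend on $\epsilon$ or $\ell$.
\end{lem}

\begin{proof}
Let $Z=\bG_{\ell,\epsilon}$. For a unit vector $v$ in the range of $\Pi_\ell$, put $h=Sv$ and
\[
f(t)=v^\top\big(Z^{-1}+t^2\Phi[Z]-tW\big)v-2h^\top v+h^\top Zh.
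\]
All errors below are uniform in $v$. For fixed $t>0$, apply Lemma \ref{iso}(ii) to the noise $tW$ and the matrix $Z^{-1}+t^2\Phi[Z]+\epsilon I$, for which $Z$ is a supersolution. The resolvent $R_t$ satisfies $h^\top R_th\le h^\top Zh+o_P(1)$. Since $v^\top R_t^{-1}v\ge2h^\top v-h^\top R_th$, we get
\[
f(t)\ge-\epsilon-o_P(1).
\]
Next let $R=(\Lambda_\ell+\epsilon I-W)^{-1}$. Then $R^{-1}=Z^{-1}+\Phi[Z]-W$, and $h^\top Zh=h^\top Rh+o_P(1)$. Hence
\[
f(1)=(R^{-1}v-h)^\top R\,(R^{-1}v-h)+o_P(1)\le8\epsilon+o_P(1),
\]
because $R^{-1}v-h=(L_\ell+\epsilon I)v$ has norm at most $2\epsilon$, and $\|R\|\le2/\epsilon$.

The function $f$ is quadratic with bounded second derivative. Taking $t=1\pm\sqrt\epsilon$ shows that $|f'(1)|=|v^\top(2\Phi[Z]-W)v|\le C\sqrt\epsilon$. Finally, $S-\Theta_\ell=2\Phi[\bG_{\ell,0}]-W-L_\ell$, and $\|\Phi[Z]-\Phi[\bG_{\ell,0}]\|\le C\sqrt\epsilon$ by \eqref{nuc} and Lemma \ref{cont}(i).
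\end{proof}

If $\epsilon\to0$ slowly enough, the lemma holds simultaneously at all grid points. For every feasible point of \eqref{prog},
\[
\|\hat X-X\|_A^2=\|X\|_A^2+\|\hat X\|_A^2-\sum_\ell\tr(P_\ell S).
\]
By the trace constraint, the objective therefore equals the loss minus $\|X\|_A^2$, up to a uniform error $o_P(n)$. For each $k$, choose a grid point $\ell$ within $\epsilon^2$ of $\ell_k$, and add $\ell_k^{1/2}\Pi_\ell y_ky_k^\top\Pi_\ell$ to $P_\ell$. By Prop.\ \ref{overlap}, this point is feasible w.h.p., and its predictor is within $o_P(\sqrt n)$ of $\tilde X$. Now \eqref{oracle} proves Thm.\ \ref{upper}(i).

The first claim of Cor.\ \ref{threshold} follows from Thm.\ \ref{lower} and Lemma \ref{cont}(ii). Above the threshold, $\sum_iq_{1i}s_{1i}\ge\sum_iq_{1i}^2\ge cn$, so the predictor \eqref{prog} gains a constant in the loss $\|\cdot\|_A^2/n$. In particular $\E\langle\hat X,X\rangle_A\ge cn$. Since $\|\hat X\|_F^2\le Cn$, the predictor with rows $\tau D_i\hat X_i$ gains a constant in the other loss, for small fixed $\tau>0$. \qed

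\subsection{The spectral gap for connected transforms}

In the rest of the paper $G=I-Q$ and $g_i=1-q_i$, so that $\bG_{\ell,0}=\ell^{1/2}\diag(G,g_1,\dots,g_n)$. Define the $n\times n$ matrix
\[
\cK_{ij}=\ell^2p^{-2}\sqrt{g_ig_j}\,\tr(D_iGD_j).
\]
Without commutativity its entries can be negative, so the Perron--Frobenius theorem does not apply to it.

\begin{lem}\label{gap}
Let the transforms be connected, and let $\ell_*+\delta\le\ell\le\rho$. There is $c=c(\delta)>0$ such that $\mu(\Lambda_\ell)\ge c$, the largest eigenvalue of $\cK$ is at most $1$, and its second largest eigenvalue is at most $1-c$.
\end{lem}

\begin{proof}
Since $Q\succeq c\Gamma$ and $s_i\le C$, we have $q_i\ge c(\Psi q)_i/n$. Iterating $m$ times and using Lemma \ref{cont}(ii) gives $\min_iq_i\ge c$.

Let $Z=\ell^{1/2}\diag\big((I+\Gamma/2)^{-1},1-q_1/2,\dots,1-q_n/2\big)$. The first block of $\ell^{1/2}(\Lambda_\ell-Z^{-1}-\Phi[Z])$ is zero. Because $I-(I+\Gamma/2)^{-1}\succeq Q/2$, its other diagonal entries are at least
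\[
\frac{s_i}2-\frac{s_i}{2+s_i}=\frac{s_i^2}{2(2+s_i)}\ge c.
\]
Multiplying the first block of $Z$ by $1+\tau$, for a small constant $\tau$, makes both blocks uniformly positive. So $\mu(\Lambda_\ell)\ge c$.

For $a\in\R^n$, write $a_i=q_if_i/\sqrt{g_i}$, and put
\[
V=\frac\ell p\sum_iq_if_iD_i,\qquad U=\frac\ell p\sum_iq_if_i^2D_i.
\]
Then $|a|^2=\tr UQ$ and $a^\top\cK a=\tr VGV$. We may work on the range of $\Gamma$, which contains the range of every $D_i$. The matrix $\left(\begin{smallmatrix}U&V\\V&\Gamma\end{smallmatrix}\right)$ is positive semidefinite, so $N=U-V\Gamma^{-1}V\succeq0$. In an eigenbasis of $\Gamma$, with eigenvalues $\gamma_\alpha$, symmetrizing in $\alpha,\beta$ gives
\begin{align*}
\tr UQ-\tr VGV&=\tr NQ+\frac12\sum_{\alpha,\beta}V_{\alpha\beta}^2\,\frac{(\gamma_\alpha-\gamma_\beta)^2}{\gamma_\alpha\gamma_\beta(1+\gamma_\alpha)(1+\gamma_\beta)},\\
\tr U\Gamma-\tr V^2&=\tr N\Gamma+\frac12\sum_{\alpha,\beta}V_{\alpha\beta}^2\,\frac{(\gamma_\alpha-\gamma_\beta)^2}{\gamma_\alpha\gamma_\beta}.
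\end{align*}
The first line is at least $(1+\|\Gamma\|)^{-2}$ times the second. The second line also equals
\[
\frac{\ell^2}{2p}\sum_{i,j}q_iq_j\Psi_{ij}(f_i-f_j)^2.
\]
The Cauchy--Schwarz inequality along paths of length $m$ gives
\[
\sum_{i,j}[(\Psi/n)^m]_{ij}(f_i-f_j)^2\le C\sum_{i,j}(\Psi/n)_{ij}(f_i-f_j)^2.
\]
By connectivity, we conclude that $|a|^2-a^\top\cK a\ge c\sum_i(f_i-\bar f)^2$, where $\bar f$ is the average of the $f_i$. This is nonnegative for all $a$, and at least $c|a|^2$ on the hyperplane $\bar f=0$.
\end{proof}

\subsection{Proof of Thm.\ \ref{upper}(ii)}

Set $\ell_k=0$ and $\hat x_k=0$ for $k>r$. To handle equal spikes, let $O$ range over the orthogonal matrices that commute with $\diag(\ell_1,\dots,\ell_r)$, and put $\hat x_k^O=\sum_jO_{jk}\hat x_j$. This rotation changes neither $\tilde X$ nor the relations among the $\hat x_k$ in Prop.\ \ref{overlap}. The matrix that round $k$ would use, if the earlier rounds agreed with the oracle, is
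\[
L^O_{k,\ell}=L_\ell+\sum_{j<k}\ell_j^{1/2}\cA[\hat x_j^O\hat x_j^{O\top}].
\]

\begin{lem}\label{defl}
Let the transforms be connected, let $\epsilon\to0$ slowly enough, and fix $k$ and $\delta>0$. There is $c>0$ such that w.h.p., for all $O$:
\begin{enumerate}
\item[(a)] $L^O_{k,\ell}\succeq cI$ whenever $\max\{\ell_k,\ell_*\}+\delta\le\ell\le\rho$.
\item[(b)] If $\ell_k\ge\ell_*+\delta$, then $L^O_{k,\ell_k}\succeq-o_P(1)$, and it has at most $\nu$ eigenvalues below $c$. Here $\nu$ is the number of $j\ge k$ with $\ell_j=\ell_k$.
\end{enumerate}
\end{lem}

\begin{proof}
W.h.p.\ the matrices are uniformly Lipschitz in $(O,\ell)$, so it suffices to treat each deterministic $(O,\ell)$. By Lemma \ref{gap}, Lemma \ref{iso} applies to $R=(\Lambda_\ell-W)^{-1}$.

\textbf{Step 1: the Gaussian model with the earlier spikes removed.} By rotation invariance we may take $O=I$. Let $S'=\sum_{j\ge k}\ell_j^{1/2}\cA[x_jx_j^\top]$ and $L'=R^{-1}-S'$. The positive eigenvalues of $\bG_{\ell,0}^{1/2}S'\bG_{\ell,0}^{1/2}$ are the square roots of those of
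\[
\frac\ell p\sum_ig_i\,G^{1/2}D_i\check X_i\check X_i^\top D_iG^{1/2},\qquad \check X_i=\sum_{j\ge k}\ell_j^{1/2}z_{ij}u_j.
\]
This matrix is within $O_P(n^{-1/2})$ in Frobenius norm of its mean over the $z_{ij}$. That mean has the same nonzero eigenvalues as the Gram matrix of the vectors $(\ell\ell_jg_i/p)^{1/2}G^{1/2}D_iu_j$. The Gram matrix is in turn within $O_P(n^{-1/2})$ of its mean over the $u_j$, which is $\bigoplus_{j\ge k}(\ell_j/\ell)\cK$. By Lemmas \ref{iso}(ii) and \ref{gap}, statements (a) and (b) hold for $L'=R^{-1/2}(I-R^{1/2}S'R^{1/2})R^{-1/2}$.

\textbf{Step 2: averaging over the posterior.} Put $\nu=0$ in case (a). By Step 1, $L'\succeq c(I-\Pi')-\zeta I$, where $\Pi'$ is a projection of rank $\nu$ and $\zeta\to0$ in probability. We can take $0\le\zeta\le C+\|W\|+\|S'\|$, which is uniformly integrable, so $\E\zeta\to0$. Since $L'=L_\ell+\sum_{j<k}\ell_j^{1/2}\cA[x_jx_j^\top]$, equation \eqref{post} gives
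\[
L^I_{k,\ell}=\E[L'\mid\cF]+o_P(1)\succeq c\big(I-\E[\Pi'\mid\cF]\big)-o_P(1).
\]
The matrix $\E[\Pi'\mid\cF]$ lies between $0$ and $I$ and has trace $\nu$. So its $(\nu+1)$-th largest eigenvalue is at most $\nu/(\nu+1)$. This proves the lemma in the Gaussian model.

\textbf{Step 3: general distributions.} Write $L^O_{k,\ell}=R^{-1}-T$. As $R$ and $R^{-1}$ are bounded, it suffices to show that the ordered eigenvalues of $R^{1/2}TR^{1/2}$ are within $o_P(1)$ of those in the Gaussian model with the same transforms. By Prop.\ \ref{overlap} we may replace each $\hat x_j$ by $y_j$. It then suffices to prove the comparison for each fixed $\epsilon$. Now $T$ is a fixed linear combination of matrices $\cA[yy^\top]$, where $y=Mx$ and $M$ is a function of $W$ that is bounded w.h.p.

We first reduce to finitely many distinct transforms, in the spirit of \citet{FK}. Fix $\beta>0$. Since $\Psi\succeq0$ and $\tr\Psi\le Cn$, we can write $\Psi=\Psi_1+\Psi_2$, where $\|\Psi_2\|\le\beta n$ and $\Psi_1$ is the Gram matrix of bounded vectors in dimension at most $C/\beta$. Split the samples into a bounded number of classes, in each of which these vectors differ by at most $\sqrt\beta$. Let $D_i^\circ$ be $D_i$ minus its class average. The matrix $\Psi^\circ_{ij}=\tr(D_i^\circ D_j^\circ)/p$ then has norm at most $2\beta n$.

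Put $\omega_{ij}=y'^\top D_i^\circ D_j^\circ y'/p$. Given $W$, the mean of the matrix $\omega$ lies between $0$ and $C\Psi^\circ$, and its entries have variance $O(1/n)$. So $\sum_{i,j}\omega_{ij}^2=O_P(\beta n^2)$. Also $\max|\omega_{ij}|=O_P(1)$ and $\sum_iy_i''^4=O_P(n)$. Replacing each $D_i$ by its class average changes $\cA[yy^\top]$ by a matrix whose norm, to the fourth power, is at most
\[
p^{-2}\sum_{i,j}y_i''^2y_j''^2\omega_{ij}^2\le p^{-2}\Big(\sum_iy_i''^4\Big)\Big(\sum_{i,j}\omega_{ij}^4\Big)^{1/2}=O_P(\sqrt\beta).
\]

After this replacement, $T=UJU^\top$ with $J$ deterministic and of bounded size. Each column of $U$ has the form $p^{-1/2}Ex_j$ or $p^{-1/2}Ey_j$, with $E$ deterministic and bounded. The nonzero eigenvalues of $R^{1/2}TR^{1/2}$ depend continuously on $U^\top RU$. By \eqref{quad}, each entry of $U^\top RU$ is, up to $o_P(1)$, zero or a normalized trace
\[
p^{-1}\tr(E_0R_1E_1R_2E_2R_3),
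\]
or a similar trace with fewer factors. Here the $E_a$ are bounded and deterministic, and $R_a=(\Lambda^{(a)}-W)^{-1}$ with $\mu(\Lambda^{(a)})\ge c$.

These traces do not depend asymptotically on the distribution of the noise. To see this, apply Lemma \ref{iso}(i) to $I_3\otimes W$ and the symmetric block tridiagonal matrix with diagonal blocks $\Lambda^{(a)}$ and superdiagonal blocks $-\tau E_1,-\tau E_2$, for small fixed $\tau$. The $(1,3)$ block of the resolvent is $\tau^2R_1E_1R_2E_2R_3+O(\tau^3)$, and the $(1,2)$ block is $\tau R_1E_1R_2+O(\tau^2)$. The deterministic equivalent depends only on the variances. Letting $\tau\to0$ and then $\beta\to0$ completes the comparison.
\end{proof}

We now prove the theorem. Passing to a subsequence, we may assume that $\ell_*$ converges. We show by induction that after $k$ rounds there is a random $O$ with
\[
\hat X=p^{-1/2}\sum_{j\le k}\ell_j^{1/2}(\hat x_j^O\hat x_j^{O\top})_{21}+o_P(\sqrt n)
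\]
in Frobenius norm. If this holds for $k-1$, then round $k$ uses the matrix $L^O_{k,\ell}+o_P(1)$. By Lemma \ref{defl}(a), $\hat\ell\le\max\{\ell_k,\ell_*\}+o_P(1)$ whenever $\hat\ell$ exists.

Suppose first that $\ell_k\le\lim\ell_*$. By Lemma \ref{cont}, $\tr\bQ_{\hat\ell}=o_P(n)$, and by Prop.\ \ref{overlap}, $|\hat x_j^O|^2=o_P(n)$ for all $j\ge k$. So the update, if there is one, and all remaining terms of the oracle are negligible.

Suppose now that $\ell_k>\lim\ell_*$, and write $\bQ=\bQ_{\ell_k}$. Let $\mathcal V$ be the span of the $\nu$ vectors $\hat x_j^O$ with $j\ge k$ and $\ell_j=\ell_k$. By Prop.\ \ref{overlap}, they are asymptotically orthogonal, with squared norm $\tr\bQ+o_P(n)$, and $\tr\bQ\ge cn$. For a unit vector $w\in\mathcal V$ we have $|w^\top L_{\ell_k}w|\le\epsilon$. For $j<k$, Prop.\ \ref{overlap} also gives
\[
\big|w^\top\cA[\hat x_j^O\hat x_j^{O\top}]w\big|\le2p^{-1}|\hat x_j^O|\,\max_i\big|w'^\top D_i(\hat x_j^O)'\big|=o_P(1).
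\]
So the quadratic form of $L^O_{k,\ell_k}$ is $o_P(1)$ on $\mathcal V$. Moreover, at $\ell=\ell_k$,
\[
w^\top(\partial_\ell\Lambda_\ell)w=\frac{\tr\bQ(\ell\Phi[I]-I)}{2\ell^{3/2}\tr\bQ}+o_P(1)=\frac{\tr\bQ^2(I-\bQ)^{-1}}{2\ell^{3/2}\tr\bQ}+o_P(1)\ge c.
\]
Hence, for each small fixed $\delta$, w.h.p.\ $w^\top L^O_{k,\ell_k-\delta}w\le-c\delta/2$. It follows that $\hat\ell$ exists w.h.p.\ and converges to $\ell_k$.

The vector $v$ chosen in round $k$ therefore satisfies $v^\top L^O_{k,\ell_k}v\le o_P(1)$. By Lemma \ref{defl}(b), both $v$ and $\mathcal V$ are within $o_P(1)$ of the bottom $\nu$-dimensional eigenspace, so $v$ is within $o_P(1)$ of $\mathcal V$. After rotating the $\nu$ spanning vectors among themselves, we have $v=\hat x_k^O/|\hat x_k^O|+o_P(1)$. By Lemma \ref{cont}(i), $\tr\bQ_{\hat\ell}=|\hat x_k^O|^2+o_P(n)$. This completes the induction.

Thus $\|\hat X-\tilde X\|_F=o_P(\sqrt n)$, and the theorem follows from \eqref{oracle}. \qed

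{\small
\begin{thebibliography}{99}
\bibitem[Bai and Silverstein(2010)]{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.
\bibitem[Bandeira et~al.(2023)]{BBH} A.~S. Bandeira, M.~T. Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.}, 234, 2023.
\bibitem[Bandeira et~al.(2024)]{BCSH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder, and R.~van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453, 2024.
\bibitem[Behne and Reeves(2022)]{BR} J.~K. Behne and G.~Reeves. Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. \emph{AISTATS}, 2022. arXiv:2106.11950.
\bibitem[Benaych-Georges and Nadakuditi(2012)]{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.}, 111:120--135, 2012.
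\bibitem[Brailovskaya and van Handel(2024)]{BH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.}, 34, 2024. arXiv:2201.05142.
\bibitem[Dall'Amico et~al.(2021)]{DCT} L.~Dall'Amico, R.~Couillet, and N.~Tremblay. Nishimori meets Bethe: a spectral method for node classification in sparse weighted graphs. arXiv:2103.03561, 2021.
\bibitem[Dobriban et~al.(2020)]{DLS} E.~Dobriban, W.~Leeb, and A.~Singer. Optimal prediction in the linearly transformed spiked model. \emph{Ann. Statist.}, 48:491--513, 2020. arXiv:1709.03393.
\bibitem[Du et~al.(2026)]{DHL} H.~Du, H.~Hu, and S.~Lepsveridze. Optimal spectral algorithms for correlated two-view models in high dimensions. arXiv:2605.19364, 2026.
\bibitem[Frieze and Kannan(1999)]{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19, 1999.
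\bibitem[Guionnet et~al.(2022)]{GKKZ} A.~Guionnet, J.~Ko, F.~Krzakala, and L.~Zdeborov\'a. Low-rank matrix estimation with inhomogeneous noise. arXiv:2208.05918, 2022.
\bibitem[Hong et~al.(2023)]{Hong} D.~Hong, F.~Yang, J.~A. Fessler, and L.~Balzano. Optimally weighted PCA for high-dimensional heteroscedastic data. \emph{SIAM J. Math. Data Sci.}, 5, 2023.
\bibitem[Leeb(2021)]{Leeb} W.~Leeb. Matrix denoising for weighted loss functions and heterogeneous signals. \emph{SIAM J. Math. Data Sci.}, 3, 2021.
\bibitem[Leeb and Romanov(2021)]{LR} W.~Leeb and E.~Romanov. Optimal spectral shrinkage and PCA with heteroscedastic noise. \emph{IEEE Trans. Inform. Theory}, 67, 2021.
\bibitem[Lehner(1999)]{Lehner} F.~Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.}, 121, 1999.
\bibitem[Mergny et~al.(2024)]{MKK} P.~Mergny, J.~Ko, and F.~Krzakala. Spectral phase transition and optimal PCA in block-structured spiked models. \emph{ICML}, 2024.
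\bibitem[Miolane(2017)]{Miolane} L.~Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473, 2017.
\bibitem[Saade et~al.(2014)]{SKZ} A.~Saade, F.~Krzakala, and L.~Zdeborov\'a. Spectral clustering of graphs with the Bethe Hessian. arXiv:1406.1880, 2014.
\bibitem[Wagner et~al.(2012)]{WCDS} S.~Wagner, R.~Couillet, M.~Debbah, and D.~T.~M. Slock. Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback. \emph{IEEE Trans. Inform. Theory}, 58, 2012.
\bibitem[Yang et~al.(2026)]{YSL} X.~Yang, S.~Sen, and Y.~M. Lu. Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894, 2026.
\bibitem[Zhang and Mondelli(2024)]{ZM} Y.~Zhang and M.~Mondelli. Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods. \emph{NeurIPS}, 2024. arXiv:2405.13912.
\end{thebibliography}
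}

\end{document}
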